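\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\numberwithin{algorithm}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textup{\texttt{OPT}}}
\newcommand{\cost}{\textup{\texttt{COST}}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\title{\textbf{An Efficient Approximation Scheme for\\ Generalized Binary Search in Weighted Trees}}
\author{Claude}
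\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A target node is hidden in a tree $T$ with $n$ nodes. A query to a node $v$ has a known non-negative cost and reveals either that $v$ is the target or which component of $T\setminus\{v\}$ contains it. The task is to find a search strategy of minimum worst-case cost. This problem is strongly NP-hard. Dereniowski, Kosowski, Uzna\'nski and Zou gave a quasi-polynomial time approximation scheme and a polynomial-time $O(\sqrt{\log n})$-approximation for it, and it has remained open whether a constant ratio is achievable in polynomial time.

We show that the problem admits an efficient polynomial-time approximation scheme (EPTAS) running in almost linear time: for any $0<\eps\le 1$, a $(1+\eps)$-approximate strategy can be computed deterministically in time $2^{O(\eps^{-1}\log^4(2/\eps))}\,n+n^{1+o(1)}$. In polynomial time, the scheme achieves the ratio $1+(\log\log n)^4/\log n$. The same bounds hold for edge queries and for the weighted tree-depth of trees. We also show that a running time of $2^{o(1/\eps)}n^{O(1)}$, or a polynomial-time ratio of $1+o(1/\log n)$, would give a subexponential algorithm for 3-SAT.
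\end{abstract}

\section{Introduction}

Binary search locates an element of a path by repeatedly learning on which side of a chosen node it lies. We study the extension of this task to trees in which different queries have different costs. The input is a tree $T$ with non-negative node weights, and one of its nodes is the hidden \emph{target}. A \emph{query} to a node $v$ takes time equal to the weight of $v$. It either confirms that $v$ is the target or points to the neighbor of $v$ that is closer to the target. We look for an adaptive strategy that identifies the target as early as possible in the worst case.

Two other versions of the problem are common. In the \emph{edge variant}, the weights and the queries are on the edges. In the second version, the search ends only when the target itself has been queried; its optimum is known as the weighted vertex ranking number, or \emph{weighted tree-depth}, of $T$. Both reduce to the problem above, so our algorithms apply to them as well.

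The main open question in this area has been whether weighted trees admit a constant-factor approximation in polynomial time; see, e.g., \cite{BDO,DW,Szy25b}. We answer it by giving an approximation scheme whose running time is $n^{1+o(1)}$ for every fixed $\eps$. Strong NP-hardness rules out a fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$. Table~\ref{tab:res} compares our bounds with the earlier ones.

\begin{table}[htb]
\caption{Algorithms for worst-case search in trees with arbitrary node weights.}
\label{tab:res}
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\toprule
\emph{Approximation ratio} & \emph{Running time} & \emph{Reference}\\
\midrule
$O(\sqrt{\log n})$ & polynomial & \cite{DKUZ}\\
$1+\eps$ & $n^{O(\log n/\eps^2)}$ & \cite{DKUZ}\\
\midrule
$1+(\log\log n)^4/\log n$ & polynomial & Corollary~\ref{cor:poly}\\
$1+\eps$ & $2^{O(\eps^{-1}\log^4(2/\eps))}\,n+n^{1+o(1)}$ & Theorem~\ref{thm:main}\\
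\bottomrule
\end{tabular}
\end{table}

\subsection{State-of-the-Art}

\subparagraph{The node-query model.}
Unweighted trees can be solved optimally in linear time \cite{OP,Sch}, and weighted paths in quadratic time \cite{CJLV}. For weighted trees the problem is strongly NP-hard \cite{DN}. The work closest to ours is that of Dereniowski, Kosowski, Uzna\'nski and Zou \cite{DKUZ}. They divide time into $O(\log n/\eps^2)$ boxes and run a dynamic program whose state records the load of every box, which gives a $(1+\eps)$-approximation in time $n^{O(\log n/\eps^2)}$. Applying this scheme recursively to small subtrees, they obtain a polynomial-time $O(\sqrt{\log n})$-approximation. To our knowledge, neither bound has been improved for arbitrary weights; see the recent account in \cite{Szy26}.

Better ratios are known for special costs. Dereniowski and Wrosz \cite{DW} give constant-factor approximations when the weights are monotone along all paths from a root. Szyfelbein \cite{Szy25a} gives an $O(\log\log n)$-approximation in time $k^{O(\log k)}n^{O(1)}$ when, for every threshold, the nodes heavier than the threshold form at most $k$ components. He also gives a $2$-approximation for costs that depend on the target and do not decrease along paths leading away from it \cite{Szy26}; that class contains no non-uniform weight function of the kind studied here. For the average-case objective, which we do not consider, a $(4+\eps)$-approximation is known \cite{Szy25b}.

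\subparagraph{The edge-query model.}
Here too the unweighted problem is solvable in linear time \cite{LY,MOW}. The weighted problem is strongly NP-hard, even on trees of bounded diameter or bounded degree \cite{Der,CJLV}. The polynomial-time ratio was lowered from $O(\log n)$ \cite{Der} to $O(\log n/\log\log\log n)$ \cite{CJLV}, to $O(\log n/\log\log n)$ \cite{CKLPV}, and finally to $O(\sqrt{\log n})$ \cite{DKUZ}.

\subparagraph{Techniques used in this work.}
Describing a strategy by node labels and by visibility between nodes comes from vertex ranking \cite{IRV,Sch}. Treating a strategy as a schedule, and summarizing a subtree by the load it exposes to the rest of the tree, follows \cite{DKUZ}. We decompose the input with a static top tree \cite{AHLT}. Geometric time grids are a standard tool in scheduling; see, e.g., \cite{Afrati}. Storing the numbers of a dynamic program approximately, so that each takes only polylogarithmically many values, is a technique developed for graph decompositions by Lampis \cite{Lampis}.

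The new ingredient is a structural result, Proposition~\ref{pro:sparse}. It says that in some near-optimal strategy, every cluster of the decomposition exposes only $O(\eps^{-1}(\log\log n)^3)$ groups of queries to the rest of the tree. A state of our dynamic program therefore needs only that many numbers.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} states the problem, reformulates it in terms of labelings, and introduces the decomposition into clusters. Section~\ref{sec:results} presents the results and derives the approximation scheme from two propositions. The first, on the existence of sparse near-optimal labelings, is proved in Section~\ref{sec:sparse}. The second, on finding a good labeling by dynamic programming, is proved in Section~\ref{sec:dp}. Section~\ref{sec:hard} contains the reduction from 3-SAT.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Query Model}

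Let $T=(V,E,w)$ be a tree with $w\colon V\to\mathbb{R}_{\ge0}$ and $n=|V|$. We assume $n\ge16$, as smaller instances can be solved exhaustively. We write $P(x,y)$ for the path between $x$ and $y$, endpoints included, and $w(U)=\sum_{u\in U}w(u)$. Logarithms are to base $2$. In running times, arithmetic operations on the input weights and on $O(\log(n/\eps))$-bit integers have unit cost.

At any moment of a search, the nodes consistent with all replies form a subtree, the \emph{candidate set}. As in \cite{DKUZ}, the search ends when this set has one element. A query outside the candidate set gives no information, so we assume that none is made. A \emph{search strategy} is a decision tree that prescribes the queries. Its \emph{cost} is the maximum, over all targets, of the total weight of the queried nodes. The minimum cost of a strategy is denoted by $\OPT$.

The searches for two adjacent targets coincide until one of these two nodes is queried. Thus both searches query at least one of them. This lets us bound the range of the weights.

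\begin{lemma}\label{lem:weights}
Let $0<\eps\le1$. In linear time one can either find a set of zero-weight nodes whose queries identify any target, or compute positive integer weights $w'$ of size $O(n^2/\eps)$ such that every $(1+\eps/3)$-approximate strategy for $w'$ is $(1+\eps)$-approximate for $w$.
\end{lemma}
\begin{proof}
Let $\mu=\max_{uv\in E}\min\{w(u),w(v)\}$. By the remark above, $\OPT\ge\mu$. The nodes of weight at most $\mu$ cover all edges, so querying them identifies any target, and $\OPT\le n\mu$. If $\mu=0$ we are done. Otherwise scale $w$ so that $\mu=1$, and put
\[
F=\lceil 3n/\eps\rceil,\qquad w'(v)=\lfloor F\min\{w(v),3n\}\rfloor+1 .
\]
The optimum for $w'$ is at most $F\cdot\OPT+n\le(1+\eps/3)F\cdot\OPT$. Hence a $(1+\eps/3)$-approximate strategy for $w'$ has $w'$-cost at most $(1+\eps)F\cdot\OPT\le 2nF$. It therefore queries only nodes with $w(v)<3n$, and for these $w(v)\le w'(v)/F$.
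\end{proof}

\subsection{Strategies Based on Labelings}

A \emph{labeling} is a function $\ell\colon V\to(0,\infty]$ such that no two adjacent nodes both have label $\infty$. Nodes with smaller labels are to be queried earlier, and nodes with label $\infty$ never. Put
\[
m(x,y)=\min\{\ell(z): z\in P(x,y)\}.
\]
This value is finite whenever $x\ne y$. A node of a path that has the smallest label on it is a \emph{minimizer} of the path. We say that $x$ \emph{sees} $u$ if $m(x,u)=\ell(u)<\infty$, and we denote by $Q(x)$ the set of nodes seen by $x$. Finally,
\[
\cost_\ell(x)=w(Q(x)),\qquad \cost(\ell)=\max_{x\in V}\cost_\ell(x).
\]
Let $\cA_\ell$ be the strategy that always queries a node with the smallest label in the candidate set, with ties broken by a fixed order. Its decision tree can be built in $O(n\log n)$ time, by inserting the nodes in decreasing order of labels into a union--find structure.

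\begin{lemma}\label{lem:labeling}
The cost of $\cA_\ell$ is at most $\cost(\ell)$. Moreover, some labeling $\ell$ has $\cost(\ell)=\OPT$.
\end{lemma}
\begin{proof}
Suppose that $\cA_\ell$ queries $u$ while searching for $x$. The candidate set contains an edge, so $\ell(u)<\infty$. It also contains $P(x,u)$, so $x$ sees $u$. This proves the first claim.

In an optimal decision tree each node $u$ is queried in at most one place. Let $\ell(u)=i$ if this is the $i$-th query of its branch, and $\ell(u)=\infty$ if $u$ is never queried. Every edge has a queried endpoint, so $\ell$ is a labeling. Let $C$ be the candidate set when $u$ is queried. The other nodes of $C$ have larger labels than $u$, and the nodes outside $C$ that are adjacent to $C$ have smaller labels. So $x$ sees $u$ exactly when $x\in C$, that is, when the search for $x$ queries $u$.
\end{proof}

\begin{observation}\label{obs:basic}
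Every labeling has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $m(x,z)\ge\min\{m(x,y),m(y,z)\}$. Consequently, if $m(x,y)<m(y,z)$, then $m(x,z)=m(x,y)$.
\item A minimizer of a path, if its label is finite, is seen by every node of that path.
\item If $x$ sees $u$, then $Q(u)=\{z\in Q(x):\ell(z)\le\ell(u)\}$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (i) holds because $P(x,z)\subseteq P(x,y)\cup P(y,z)$, and (ii) is immediate. For (iii), every $z\in Q(u)$ has $\ell(z)\le\ell(u)$. If $\ell(z)\le\ell(u)=m(x,u)$, then by (i) the conditions $m(x,z)\ge\ell(z)$ and $m(u,z)\ge\ell(z)$ are equivalent.
\end{proof}

Seeing each other is an equivalence relation on the nodes with finite labels. We call its classes \emph{batches}. By Observation~\ref{obs:basic}(iii), each set $Q(x)$ is a union of batches, and these batches have distinct labels. Note that $\cost_\ell(x)$ charges $x$ for every batch it sees in full.

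A labeling is \emph{tight} if $\ell(u)=w(Q(u))$ whenever $\ell(u)<\infty$. Its labels are then the completion times of the batches. By Observation~\ref{obs:basic}(iii), a tight labeling satisfies
\begin{equation}\label{eq:tight}
w(\{u\in Q(x):\ell(u)\le t\})\le t\qquad\text{for all }x\in V,\ t\ge0,
\end{equation}
with equality if $t$ is the label of a node in $Q(x)$.

\begin{lemma}\label{lem:normal}
Assume that all weights are positive. Replace every finite label $\ell(u)$ by $w(Q(u))$, or else replace every finite label $\ell(u)$ by the number of batches in $Q(u)$. In either case every path keeps the same set of minimizers. Hence the sets $Q(x)$, the batches and the costs are unchanged, and in the first case the new labeling is tight.
\end{lemma}
\begin{proof}
Let $z$ be a minimizer of a path and let $y$ be a node of this path, both with finite labels. Then $y$ sees $z$. By Observation~\ref{obs:basic}(iii), $Q(z)=Q(y)$ if $\ell(z)=\ell(y)$. Otherwise $Q(z)$ is a subset of $Q(y)$ that misses the batch of $y$. So the new label of $z$ equals that of $y$ in the first case and is strictly smaller in the second.
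\end{proof}

\subsection{Clusters and Sparse Labelings}

For a subtree $X$ of $T$ with at least one edge, the \emph{boundary} $\partial X$ consists of the nodes of $X$ that are incident to an edge outside $X$. The remaining nodes of $X$ form its \emph{interior} $\inn X$. Every path from a node of $X$ to a node not in $\inn X$ meets $\partial X$. We call $X$ a \emph{cluster} if $|\partial X|\le2$.

A \emph{hierarchy} is a rooted binary tree of clusters. Its root is $T$, its leaves are single edges, and every other cluster is the union of its two children, which share exactly one node. This is a top tree in the sense of \cite{AHLT}. We include a short construction for completeness.

\begin{lemma}\label{lem:hier}
A hierarchy of height $O(\log n)$ can be computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Let $X$ be a cluster with $r\ge2$ edges. A \emph{branch} of $X$ at a node $v$ consists of an edge of $X$ at $v$ and all edges of $X$ behind it. Take a centroid $c$ of $X$. Each branch at $c$ has at most $(r+1)/2\le3r/4$ edges.

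If $|\partial X|\le1$, divide the branches at $c$ into two groups with at most $3r/4$ edges each. To do so, take a single branch with at least $r/4$ edges if there is one, and otherwise collect branches until $r/4$ edges are reached. Both groups are clusters.

If $\partial X=\{a,b\}$, let $c'$ be the node of $P(a,b)$ nearest to $c$. Let $X_a$ be the branch at $c'$ containing $a$, taken to be empty if $a=c'$, and define $X_b$ likewise. Each of them lies within a branch at $c$. The remaining edges form $X_0$, whose only possible boundary node is $c'$. Split $X$ into $X_a$ and $X_b\cup X_0$, split the latter into $X_b$ and $X_0$, and split $X_0$ as in the first case. A split is skipped if it would produce an empty part.

In both cases, $O(r)$ time and at most three levels produce clusters with at most $3r/4$ edges, and we recurse on them.
\end{proof}

We fix such a hierarchy $\cH$, and from now on a cluster means a member of $\cH$. There are fewer than $2n$ clusters. The root has depth $0$. Let $D=2^q$ be the smallest power of two exceeding the height of $\cH$, so that
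\[
D=O(\log n),\qquad 1\le q=O(\log\log n).
\]
Given a labeling $\ell$, a batch is \emph{exposed} in a cluster $X$ if it contains a node of $X$ that is seen by a node of $\partial X$. Let $\nu_\ell(X)$ be the number of batches exposed in $X$. The labeling is \emph{$k$-sparse} if $\nu_\ell(X)\le k$ for all clusters $X$. The relabelings of Lemma~\ref{lem:normal} do not change $\nu_\ell$.

\section{The Results}\label{sec:results}

\subsection{\texorpdfstring{$(1+\eps)$}{(1+eps)}-Approximation in Almost Linear Time}

The scheme rests on two propositions. The first shows that little is lost by considering only sparse labelings. It is proved in Section~\ref{sec:sparse}.

\begin{proposition}\label{pro:sparse}
Let all weights be positive and let $0<\eps\le1$. There is a $\lfloor 42q^3/\eps\rfloor$-sparse labeling of cost at most $(1+\eps)\OPT$.
\end{proposition}

The second shows that one can efficiently compete with all sparse labelings. It is proved in Section~\ref{sec:dp}.

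\begin{proposition}\label{pro:dp}
Let the weights be integers in $[1,W]$, let $k\ge1$ be an integer and let $0<\eps\le1$. If a $k$-sparse labeling exists, then in time $n\cdot(k\eps^{-1}\log(nW))^{O(k)}$ one can compute a labeling whose cost is at most $1+\eps$ times the minimum cost of a $k$-sparse labeling.
\end{proposition}

Together they give the main theorem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for any $0<\eps\le1$, computes a $(1+\eps)$-approximate solution to the weighted tree search problem in time
\begin{equation}\label{eq:time}
n\cdot\bigl(\eps^{-1}\log n\bigr)^{O(\eps^{-1}(\log\log n)^3)} .
\end{equation}
This is at most $2^{O(\eps^{-1}\log^4(2/\eps))}\,n+n^{1+o(1)}$, where the $o(1)$ term does not depend on $\eps$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:weights}, which gives $W=O(n^2/\eps)$. Then use both propositions with $\eps/9$ in place of $\eps$, so that $k=O(\eps^{-1}(\log\log n)^3)$. For the new weights, the resulting labeling $\ell$ has cost within a factor $(1+\eps/9)^2\le1+\eps/3$ of the optimum. By Lemmas~\ref{lem:labeling} and~\ref{lem:weights}, the strategy $\cA_\ell$ is $(1+\eps)$-approximate for the original weights. Since $k\eps^{-1}\log(nW)$ is polynomially bounded in $\eps^{-1}\log n$, the running time is \eqref{eq:time}.

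The logarithm of the second factor in \eqref{eq:time} is $O(\eps^{-1}(\log\log n)^3\log(\eps^{-1}\log n))$. If $\eps^{-1}\ge\sqrt{\log n}$, this is $O(\eps^{-1}\log^4(2/\eps))$. Otherwise it is $O(\sqrt{\log n}\,(\log\log n)^4)=o(\log n)$.
\end{proof}

\subsection{Extensions: A Poly-Time \texorpdfstring{$(1+o(1))$}{(1+o(1))}-Approximation and Other Query Models}

For $\eps=\min\{1,(\log\log n)^4/\log n\}$, the bound \eqref{eq:time} is polynomial in $n$.

\begin{corollary}\label{cor:poly}
The weighted tree search problem can be approximated within a factor of $1+(\log\log n)^4/\log n$ in polynomial time.\qed
\end{corollary}

\begin{corollary}
The bounds of Theorem~\ref{thm:main} and Corollary~\ref{cor:poly} also hold for the edge variant and for the weighted tree-depth of trees.
\end{corollary}
\begin{proof}
Let $Z$ exceed twice the total weight of the instance. For the edge variant we use the reduction from \cite{DKUZ}: each edge is subdivided by a node carrying its weight, and the original nodes get weight $Z$. For weighted tree-depth, attach a leaf of weight $Z$ to each node $v$; the searches for $v$ and for this leaf must then query one of the two. In both cases the size at most doubles, and a $2$-approximate strategy never queries a node of weight $Z$. Strategies that avoid these nodes correspond to strategies for the original instance with the same cost.
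\end{proof}

\subsection{The Dependence on \texorpdfstring{$\eps$}{eps}}

The last result shows that a substantially better dependence on $\eps$ would carry over to 3-SAT. We consider formulas in which each clause has three distinct variables; any 3-CNF formula can be put in this form with a linear increase in size. The proof is in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:hard}
Given such a formula with $M$ clauses and an integer $n\ge103M$, one can construct in time $n^{O(1)}$ an $n$-node tree with positive integer weights, and an integer $\tau\le45M$, such that $\OPT\le\tau$ if and only if the formula is satisfiable. Consequently:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item an approximation scheme running in time $2^{g(1/\eps)}n^{O(1)}$ decides satisfiability in time $2^{g(90M)}M^{O(1)}$;
\item a polynomial-time $(1+o(1/\log n))$-approximation decides satisfiability in time $O(2^{\gamma M})$, for every $\gamma>0$.
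\end{enumerate}
\end{theorem}

Under the Exponential Time Hypothesis, with the sparsification lemma \cite{IPZ}, this would make the exponent in Theorem~\ref{thm:main} optimal up to a factor $\log^4(2/\eps)$, and the error in Corollary~\ref{cor:poly} optimal up to a factor $(\log\log n)^4$. However, refutations of that hypothesis have recently been claimed (see the discussion in \cite[Section~2.5]{Gaspers}). We therefore state Theorem~\ref{thm:hard} only as a reduction, and none of our theorems assumes the hypothesis. We do not know whether the running time $2^{O(1/\eps)}n^{O(1)}$ is achievable.

\section{Proof of Proposition~\ref{pro:sparse}: Sparse Near-Optimal Labelings}\label{sec:sparse}

We start from an optimal labeling and merge the batches exposed in a cluster by postponing them to a few moments of time, called marks. If the marks are chosen properly, this costs nothing for targets outside the cluster. A target inside the cluster only has to wait for the next mark.

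The difficulty is that a target lies in up to $D$ clusters, and the waiting times add up. We therefore process the depths of the hierarchy in $q$ stages: first depth $D/2$, then depths $D/4$ and $3D/4$, and so on. Within one stage, each wait is charged to a different part of the search, so that the whole stage loses only a factor $1+O(\eta)$. Throughout the section we put
\[
\eta=\frac{\eps}{4q},\qquad G=\left\lceil\frac{q+1}{\eta}\right\rceil,\qquad R=4G+6 .
\]
Since $(1+\eta)^{1/\eta}\ge2$, we have $(1+\eta)^G\ge D+1$. Also, $R\le 16q(q+1)/\eps+10\le42q^2/\eps$.

\subsection{Separation Times}

The \emph{depth} $d(v)$ of a node $v$ is the largest depth of a cluster that has $v$ in its interior. The clusters containing all edges at $v$ form a path in $\cH$ that starts at the root. Hence the interiors of the clusters of depth $\beta$ partition the set $\{v:d(v)\ge\beta\}$, and the boundary nodes of these clusters have depth less than $\beta$.

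For a labeling $\ell$, a node $x$ and an integer $\beta\ge0$, define the \emph{separation time}
\[
\sigma_\beta(x)=\max\{m(x,y): d(y)<\beta\},
\]
where the maximum of the empty set is $0$. Informally, at this time the last node of depth less than $\beta$ leaves the candidate set of $x$.

\begin{observation}\label{obs:sigma}
The value $\sigma_\beta(x)$ is non-decreasing in $\beta$ and is at most $\ell(x)$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item if $X$ is a cluster of depth $\beta$ and $x\in V(X)$, then $\sigma_\beta(x)=\max_{b\in\partial X}m(x,b)$;
\item $\sigma_\beta(y)\ge\min\{m(x,y),\sigma_\beta(x)\}$;
\item if $\sigma_\beta(x)<m(x,y)$, then $\sigma_\beta(y)=\sigma_\beta(x)$;
\item if $\ell$ is tight and $d(x)\ge\beta$, then $\sigma_\beta(x)\le\cost_\ell(x)$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (i) holds because every path from $x$ to a node of depth less than $\beta$ meets $\partial X$. Parts (ii) and (iii) follow from Observation~\ref{obs:basic}(i). In (iv), the value $\sigma_\beta(x)$ is either $0$ or the label of a node seen by $x$, so the equality case of \eqref{eq:tight} applies.
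\end{proof}

\subsection{Postponing Queries at One Depth}

\begin{lemma}\label{lem:step}
Let $\ell$ be a tight labeling and let $0\le\alpha<\delta$. Let $\tau>0$ satisfy $\sigma_\delta(x)\le\tau$ for all $x$ with $d(x)\ge\delta$. Then there is a tight labeling $\tilde\ell$, with separation times $\tilde\sigma$, such that:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $\cost_{\tilde\ell}(x)\le\cost_\ell(x)$ if $d(x)<\delta$, and otherwise
\[
\cost_{\tilde\ell}(x)\le\cost_\ell(x)+\eta\bigl(\sigma_\delta(x)-\sigma_\alpha(x)+\tau/D\bigr);
\]
\item $\tilde\sigma_\beta=\sigma_\beta$ for all $\beta\le\alpha$;
\item $\nu_{\tilde\ell}(Y)\le\nu_\ell(Y)$ for every cluster $Y$ of depth at most $\alpha$ or at least $\delta$;
\item $\nu_{\tilde\ell}(X)\le\nu_\ell(X^\uparrow)+R$ for every cluster $X$ of depth $\delta$, where $X^\uparrow$ is its ancestor of depth $\alpha$.
\end{enumerate}
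\end{lemma}

We first construct an intermediate labeling $\ell'$. In this subsection $X$ always denotes a cluster of depth $\delta$, and we abbreviate $s(x)=\sigma_\delta(x)$. Put
\[
\gamma_i=\frac{\tau}{D}\bigl((1+\eta)^i-1\bigr),\qquad 0\le i\le G,
\]
so that $\gamma_0=0$ and $\gamma_G\ge\tau$. The \emph{marks} of $X$ are the finite values among
\[
m(a,b)\quad(a,b\in\partial X)\qquad\text{and}\qquad \sigma_\alpha(b)+\gamma_i\quad(b\in\partial X,\ 1\le i\le G).
\]
We allow $a=b$, so the finite labels of the boundary nodes are marks. There are at most $2G+3=R/2$ marks.

Let $x\in V(X)$ with $s(x)<\infty$; this includes all of $\inn X$. Call $x$ \emph{movable} if $\sigma_\alpha(x)<s(x)$. Define
\[
t(x)=\begin{cases}
\text{the smallest mark of $X$ that is at least $s(x)$}, & \text{if $x$ is movable},\\
s(x), & \text{otherwise},
\end{cases}
\]
and let the \emph{delay} of $x$ be $\Delta(x)=t(x)-s(x)$. If $s(x)$ is a mark, the delay is $0$. This applies in particular to $x\in\partial X$, where $s(x)=\ell(x)$. So we may consistently set $\Delta(x)=0$ for all nodes of depth less than $\delta$.

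To see that the required mark exists, let $x\in\inn X$ be movable and choose $b\in\partial X$ with $m(x,b)=s(x)$. By Observation~\ref{obs:sigma}(iii), $\sigma_\alpha(b)=\sigma_\alpha(x)$. Let $g=s(x)-\sigma_\alpha(x)\in(0,\tau]$, and take the least $i$ with $\gamma_i\ge g$. Then $\sigma_\alpha(b)+\gamma_i$ is a mark that is at least $s(x)$, and
\[
\gamma_i=\gamma_{i-1}+\eta(\gamma_{i-1}+\tau/D)\le g+\eta(g+\tau/D).
\]
Thus, for all $x\in\inn X$,
\begin{equation}\label{eq:delay}
0\le\Delta(x)\le\eta\bigl(\sigma_\delta(x)-\sigma_\alpha(x)+\tau/D\bigr).
\end{equation}
We define
\[
\ell'(x)=\ell(x)+\Delta(x)\qquad(x\in V).
\]
Below, $m'$ and $Q'$ refer to $\ell'$. The words ``sees'' and ``minimizer'' refer to $\ell$ unless we say otherwise. The first lemma describes the new labels from the point of view of a single node.

\begin{lemma}\label{lem:local}
Let $x\in V(X)$ with $s(x)<\infty$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
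\item If $m(x,y)>s(x)$, then $y\in\inn X$ and $\Delta(y)=\Delta(x)$.
\item If $x$ sees $z\in V(X)$ and $\ell(z)\le s(x)$, then $\ell'(z)\le t(x)$, with equality if $\ell(z)=s(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The path $P(x,y)$ avoids $\partial X$, so $y\in\inn X$. By Observation~\ref{obs:sigma}(iii), the nodes $x$ and $y$ have the same values of $\sigma_\alpha$ and of $\sigma_\delta$. Hence they have the same delay.

(ii) Observation~\ref{obs:sigma}(ii) gives $s(z)=\ell(z)$, so $\ell'(z)=t(z)$. Suppose that $z$ is movable. Then $\sigma_\alpha(z)<\ell(z)=m(x,z)$, so $\sigma_\alpha(x)=\sigma_\alpha(z)<s(x)$ and $x$ is movable too. The claim follows because rounding up to a mark is monotone.

Suppose that $z$ is not movable. Then $\ell'(z)=\ell(z)\le s(x)\le t(x)$. If $\ell(z)=s(x)$, Observation~\ref{obs:sigma}(ii) gives $\sigma_\alpha(x)\ge\ell(z)=s(x)$. So $x$ is not movable, and $t(x)=\ell(z)=\ell'(z)$.
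\end{proof}

Inside a cluster, the delays can create ties but cannot displace a minimizer.

\begin{lemma}\label{lem:minimizer}
A minimizer of a path in $X$ is also a minimizer of that path under $\ell'$.
\end{lemma}
\begin{proof}
Let $z$ be a minimizer and let $y$ be a node of the path. We show that $\ell'(z)\le\ell'(y)$. We may assume $\ell(y)<\infty$, and then $y$ sees $z$. If $\ell(z)>s(y)$, then $\Delta(z)=\Delta(y)$ by Lemma~\ref{lem:local}(i). Otherwise $\ell'(z)\le t(y)\le\ell'(y)$ by Lemma~\ref{lem:local}(ii).
\end{proof}

Next we show that the nodes outside the interiors see nothing new.

\begin{lemma}\label{lem:outside}
If $d(y)<\delta$, then $Q'(y)\subseteq Q(y)$. If $d(y)<\alpha$, then $Q'(y)=Q(y)$, all nodes of $Q(y)$ have delay $0$, and $m'(x,y)=m(x,y)$ for all $x$.
\end{lemma}
\begin{proof}
Let $d(y)<\delta$, and let $u\notin Q(y)$ have a finite label. A minimizer $z$ of $P(y,u)$ has $\ell(z)<\ell(u)$. It suffices to show that $\ell'(z)<\ell'(u)$. This is clear if $\Delta(z)=0$, so assume that $z\in\inn X$ for some $X$ and that $\Delta(z)>0$.

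The path $P(z,y)$ contains a node $b\in\partial X$, and $m(z,b)=m(u,b)=\ell(z)$. Hence $s(z)=\ell(z)$, and this value is not a mark of $X$. Consider any $a\in\partial X$. If $a$ were on $P(u,z)$, we would have $m(a,b)=\ell(z)$. If $m(u,a)>\ell(z)$, Observation~\ref{obs:basic}(i) would again give $m(a,b)=\ell(z)$. Both cases are impossible, since $\ell(z)$ is not a mark. Therefore $u\in\inn X$ and $s(u)=\ell(z)$. As $u$ sees $z$, Lemma~\ref{lem:local}(ii) yields
\[
\ell'(z)=t(u)=\ell(z)+\Delta(u)<\ell'(u).
\]

Now let $d(y)<\alpha$. Each $u\in Q(y)$ has $\sigma_\alpha(u)=\ell(u)=s(u)$, so its delay is $0$. Thus the minimizers of paths starting at $y$ keep their labels, while no label decreases. This gives $m'(x,y)=m(x,y)$ for all $x$, and $Q(y)\subseteq Q'(y)$.
\end{proof}

A target inside a cluster pays at most its own delay.

\begin{lemma}\label{lem:inside}
If $x\in\inn X$, then $\cost_{\ell'}(x)\le\cost_\ell(x)+\Delta(x)$.
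\end{lemma}
\begin{proof}
Choose $b\in\partial X$ with $m(x,b)=s(x)$. A minimizer of $P(x,b)$ has label $s(x)$ and is seen by $x$. Its new label is $t(x)$ by Lemma~\ref{lem:local}(ii), so $m'(x,b)=t(x)$ by Lemma~\ref{lem:minimizer}. We claim that
\begin{equation}\label{eq:cover}
Q'(x)\subseteq\{u\in Q(x):\ell(u)>s(x)\}\ \cup\ \{u\in Q(b):\ell(u)\le t(x)\}.
\end{equation}
Let $u\in Q'(x)$. If $m(x,u)>s(x)$, then all nodes of $P(x,u)$ have the same delay, by Lemma~\ref{lem:local}(i). Hence $u$ belongs to the first set.

Otherwise, let $z$ be the first node on the path from $x$ to $u$ with $\ell(z)\le s(x)$. Then $x$ sees $z$. The nodes before $z$ lie in $\inn X$, so $z\in V(X)$. By Lemma~\ref{lem:local}(ii),
\[
\ell'(u)=m'(x,u)\le\ell'(z)\le t(x)=m'(x,b).
\]
It follows that $m'(b,u)\ge\ell'(u)$, that is, $u\in Q'(b)$. By Lemma~\ref{lem:outside}, $u\in Q(b)$. Also $\ell(u)\le\ell'(u)\le t(x)$, so $u$ belongs to the second set.

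This proves \eqref{eq:cover}. By \eqref{eq:tight}, the first set has weight exactly $\cost_\ell(x)-s(x)$, and the second has weight at most $t(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $\tilde\ell$ be the tight labeling obtained from $\ell'$ by Lemma~\ref{lem:normal}. It has the same costs and the same exposed batches as $\ell'$, so it suffices to check (a), (c) and (d) for $\ell'$.

(a) This follows from Lemmas~\ref{lem:outside} and~\ref{lem:inside} and from \eqref{eq:delay}.

(b) Let $d(y)<\alpha$ and $u\in Q(y)$. By Lemma~\ref{lem:outside} and Observation~\ref{obs:basic}(iii), $Q'(u)=Q(u)$. Since $\ell$ is tight, $\tilde\ell(u)=\ell(u)$. A minimizer of $P(x,y)$ is a minimizer under $\ell'$ by Lemma~\ref{lem:outside}, and hence under $\tilde\ell$. So the minimum label on $P(x,y)$ is the same under $\ell$ and $\tilde\ell$, which gives (b).

(c) Suppose that $Y$ has depth at most $\alpha$. Its boundary nodes have depth less than $\alpha$. By Lemma~\ref{lem:outside}, they see the same nodes, with the same labels, under $\ell$ and $\ell'$. Hence the same batches are exposed in $Y$.

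Suppose that $Y$ has depth at least $\delta$, so that $Y\subseteq X$ for some $X$. By Lemma~\ref{lem:minimizer}, two nodes of $Y$ in the same $\ell$-batch are in the same $\ell'$-batch. Map each $\ell$-batch $B$ exposed in $Y$ to the $\ell'$-batch that contains $B\cap V(Y)$. We show that every $\ell'$-batch exposed in $Y$ is an image. Let $b\in\partial Y$ see $u\in V(Y)$ under $\ell'$, and let $z$ be an $\ell$-minimizer of $P(b,u)$. The $\ell$-batch of $z$ is exposed in $Y$. Both $z$ and $u$ are $\ell'$-minimizers of $P(b,u)$, so they lie in the same $\ell'$-batch. Hence $\nu_{\ell'}(Y)\le\nu_\ell(Y)$.

(d) Let $b\in\partial X$ see $u\in V(X)$ under $\ell'$. By Lemma~\ref{lem:outside}, $b$ also sees $u$ under $\ell$, so $s(u)=\ell(u)$ and $\ell'(u)=t(u)$. If $u$ is movable, then $\ell'(u)$ is a mark of $X$. Each boundary node sees at most one batch with a given label, so this case accounts for at most $2\cdot R/2=R$ batches.

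If $u$ is not movable, then $\sigma_\alpha(u)=\ell(u)$. By Observation~\ref{obs:sigma}(i), a node of $\partial X^\uparrow$ sees $u$ under $\ell$, and by Lemma~\ref{lem:outside} also under $\ell'$. So the $\ell'$-batch of $u$ is exposed in $X^\uparrow$. By (c), this case accounts for at most $\nu_\ell(X^\uparrow)$ batches.
\end{proof}

\subsection{Processing All Depths}

Algorithm~\ref{alg:sparse} fixes the order in which Lemma~\ref{lem:step} is applied. It starts from an optimal labeling, and serves only to prove existence.

\begin{algorithm}[htb]
\small
\caption{Making an optimal labeling sparse}\label{alg:sparse}
\begin{algorithmic}[1]
\State $\ell\gets$ a tight labeling of cost $\OPT$ \quad // Lemmas~\ref{lem:labeling} and~\ref{lem:normal}
\For{$i=1,\ldots,q$} \quad // stage $i$
  \State $h\gets D/2^i$; \ $\tau\gets\cost(\ell)$
  \For{$\delta=D-h,\ D-3h,\ \ldots,\ h$} \quad // odd multiples of $h$, in decreasing order
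    \State $\ell\gets$ the labeling $\tilde\ell$ given by Lemma~\ref{lem:step} for $\ell$, $\alpha=\delta-h$, $\delta$ and $\tau$
  \EndFor
\EndFor
\State \textbf{return} $\ell$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:stages}
After stage $i$ we have $\cost(\ell)\le(1+2\eta)^i\,\OPT$, and $\nu_\ell(X)\le iR$ for every cluster $X$ whose depth is a multiple of $D/2^i$.
\end{lemma}
\begin{proof}
We use induction on $i$. For $i=0$ the only such cluster is $T$, which has no boundary. Consider stage $i\ge1$, and let $\sigma^0$ denote the separation times at its start.

When depth $\delta$ is processed, all earlier steps of the stage had $\alpha>\delta$. By Lemma~\ref{lem:step}(b), the current values of $\sigma_\delta$ and $\sigma_{\delta-h}$ are still $\sigma^0_\delta$ and $\sigma^0_{\delta-h}$. By Observation~\ref{obs:sigma}(iv), $\sigma^0_\delta(x)\le\tau$ whenever $d(x)\ge\delta$, so the lemma is applicable. By part (a), the cost of a target $x$ grows during the stage by at most
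\[
\eta\sum_{\delta}\bigl(\sigma^0_\delta(x)-\sigma^0_{\delta-h}(x)+\tau/D\bigr),
\]
where the sum is over the odd multiples $\delta$ of $h$ with $\delta\le d(x)$. The intervals $[\delta-h,\delta]$ are disjoint, and $\sigma^0_\beta(x)$ is non-decreasing in $\beta$ and lies in $[0,\tau]$ for $\beta\le d(x)$. So the differences add up to at most $\tau$. There are at most $D$ terms, and the total growth is at most $2\eta\tau$.

No multiple of $h$ lies strictly between $\delta-h$ and $\delta$. By part (c), no step of the stage increases $\nu_\ell$ on a cluster whose depth is a multiple of $h$. Thus the clusters whose depth is a multiple of $2h$ satisfy $\nu_\ell\le(i-1)R$ throughout the stage. By part (d), the clusters whose depth is an odd multiple of $h$ satisfy $\nu_\ell\le iR$ from the moment their depth is processed.
\end{proof}

After stage $q$, every cluster has $\nu_\ell\le qR\le42q^3/\eps$, and
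\[
\cost(\ell)\le(1+2\eta)^q\,\OPT\le e^{\eps/2}\,\OPT\le(1+\eps)\OPT .
\]
This proves Proposition~\ref{pro:sparse}.

\section{Proof of Proposition~\ref{pro:dp}: Computing a Labeling of Small Cost}\label{sec:dp}

\subsection{Preprocessing: A Small Set of Labels}

Put $L=Dk+2$ and $\Lambda=\{1,\ldots,L,\infty\}$.

\begin{lemma}\label{lem:fewlabels}
For every $k$-sparse labeling there is a $k$-sparse labeling of the same cost with values in $\Lambda$.
\end{lemma}
\begin{proof}
Fix a node $x$ and an edge $e$ incident to it. The tree $T$ is the union of $e$ and of the siblings of the clusters on the path from $e$ to the root of $\cH$. There are fewer than $D$ such siblings $Z$, and none has $x$ in its interior. If $x$ sees $u\in V(Z)$, then $P(x,u)$ contains a node of $\partial Z$, which also sees $u$. So the batch of $u$ is exposed in $Z$. Hence $x$ sees at most $Dk+2$ batches, and we apply the second relabeling of Lemma~\ref{lem:normal}.
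\end{proof}

\subsection{Signatures of Clusters}

Let $\ell$ be a labeling of a cluster $X$ with values in $\Lambda$. For $x,y\in V(X)$, the value $m(x,y)$ depends only on the labels in $X$. The \emph{signature} of $\ell$ on $X$ has three parts.
\begin{itemize}[itemsep=0pt]
\item The \emph{frame} consists of the values $m(a,b)$ for $a,b\in\partial X$. It includes the labels of the boundary nodes.
\item For $b\in\partial X$ and $s\in\{1,\ldots,L\}$, the \emph{load} $\lambda_X(b,s)$ is the total weight of the nodes of $\inn X$ that have label $s$ and are seen by $b$.
\item The \emph{type} of $x\in V(X)$ is the vector $\theta=(m(x,b))_{b\in\partial X}$. For each type $\theta$ that occurs, the \emph{partial cost} $\kappa_X(\theta)$ is the maximum of $w(Q(x)\cap\inn X)$ over the nodes $x$ of that type.
\end{itemize}
The \emph{size} of a signature is the number of positive loads plus the number of types that occur. For $X=T$ there is a single type, the empty vector, and its partial cost is $\cost(\ell)$.

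\begin{lemma}\label{lem:size}
The signature of a $k$-sparse labeling on any cluster has size at most $5k+3$.
\end{lemma}
\begin{proof}
For a fixed $b$, distinct positive loads come from distinct exposed batches. So there are at most $2k$ positive loads. Each coordinate of a type is either $\infty$ or the label of an exposed batch, which leaves at most $k+1$ values. If $\partial X=\{a,b\}$, then by Observation~\ref{obs:basic}(i) either $m(x,a)=m(x,b)$, or the smaller of the two equals $m(a,b)$. So at most $3(k+1)$ types occur.
\end{proof}

Let $X$ have children $Y$ and $Z$ with common node $c$. Then $c\in\partial Y\cap\partial Z$ and $\partial X\subseteq\partial Y\cup\partial Z$. The set $\inn X$ is the disjoint union of $\inn Y$, $\inn Z$ and, if $c\notin\partial X$, the set $\{c\}$. Labelings of $Y$ and $Z$ combine into a labeling of $X$ exactly when they agree on $c$.

\begin{lemma}\label{lem:merge}
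The signature on $X$ is determined by the signatures on $Y$ and $Z$. Its frame and its set of types depend only on their frames and sets of types. Each of its loads and partial costs is obtained from their loads, their partial costs and $w(c)$ by taking sums and maxima.
\end{lemma}
\begin{proof}
For $x\in V(Y)$ and $y\in V(Z)$ we have
\begin{equation}\label{eq:across}
m(x,y)=\min\{m(x,c),m(c,y)\}.
\end{equation}
This determines the frame of $X$, and the type in $X$ of any node from its type in $Y$ or $Z$. It also shows that $x\in V(Y)$ sees $u\in\inn Z$ exactly when $c$ sees $u$ and $\ell(u)\le m(x,c)$.

Let $w_c=w(c)$ if $c\in\inn X$, and $w_c=0$ otherwise. Write $[\,\cdot\,]$ for the indicator of a condition. For $b\in\partial X\cap V(Y)$,
\begin{equation}\label{eq:load}
\lambda_X(b,s)=\lambda_Y(b,s)+[s\le m(b,c)]\,\lambda_Z(c,s)+[m(b,c)=\ell(c)=s]\,w_c .
\end{equation}
The maximum of $w(Q(x)\cap\inn X)$ over the nodes $x\in V(Y)$ that have type $\theta$ in $Y$ is
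\begin{equation}\label{eq:partial}
\kappa_Y(\theta)+\sum_{s\le\theta_c}\lambda_Z(c,s)+[\theta_c=\ell(c)<\infty]\,w_c ,
\end{equation}
where $\theta_c$ is the coordinate of $\theta$ at $c$ and $s$ ranges over finite labels. The same formulas hold with $Y$ and $Z$ exchanged. Finally, $\kappa_X(\theta')$ is the maximum of the values \eqref{eq:partial} over all types of $Y$ and of $Z$ that give the type $\theta'$ in $X$.
\end{proof}

We write \textsc{Merge} for the operation given by \eqref{eq:across}--\eqref{eq:partial}.

\subsection{Dynamic Programming with Rounded Signatures}

Put $p=\lceil\log(4D/\eps)\rceil$. The operation \textsc{Round} replaces each load and each partial cost of a signature by the nearest integer above or equal to it that has at most $p$ significant binary digits. This keeps zeros and multiplies every other value by at most $1+2^{1-p}\le1+\eps/(2D)$.

The \emph{rounded signature} of a labeling is defined recursively. On a leaf of $\cH$, apply \textsc{Round} to the signature. On any other cluster, apply \textsc{Merge} and then \textsc{Round} to the rounded signatures on its children.

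\begin{lemma}\label{lem:round}
A rounded signature has the same frame, types and size as the signature. Each of its loads and partial costs lies between the true value and $1+\eps$ times the true value.
\end{lemma}
\begin{proof}
Sums and maxima of non-negative numbers preserve a common bound on the relative error. By Lemma~\ref{lem:merge} and induction, on a cluster of height $j$ in $\cH$ the values are overestimated by a factor of at most $(1+\eps/(2D))^{j+1}$. As $j+1\le D$, this factor is at most $e^{\eps/2}\le1+\eps$. In particular, zero loads stay zero.
\end{proof}

\begin{algorithm}[htb]
\small
\caption{Computing a labeling of small cost}\label{alg:dp}
\begin{algorithmic}[1]
\For{each cluster $X$, children before parents}
  \If{$X$ is a single edge}
    \State $\cS[X]\gets$ the set of rounded signatures of all labelings of $X$ with values in $\Lambda$
  \Else \quad // $X$ has children $Y,Z$ with common node $c$
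    \State $\cS[X]\gets\emptyset$
    \For{all $S_Y\in\cS[Y]$ and $S_Z\in\cS[Z]$ that agree on the label of $c$}
      \State add $\textsc{Round}(\textsc{Merge}(S_Y,S_Z))$ to $\cS[X]$, and keep one pair that produces it
    \EndFor
  \EndIf
  \State remove from $\cS[X]$ all signatures of size greater than $5k+3$
\EndFor
\State choose the element of $\cS[T]$ with the smallest partial cost
\State \textbf{return} a labeling with this rounded signature, found by backtracking
\end{algorithmic}
\end{algorithm}

Consider Algorithm~\ref{alg:dp}. By induction, $\cS[X]$ is exactly the set of rounded signatures of those labelings of $X$, with values in $\Lambda$, whose signatures on $X$ and on all its descendants have size at most $5k+3$.

Let $\ell^*$ be a $k$-sparse labeling of minimum cost. By Lemma~\ref{lem:fewlabels} we may assume that its values are in $\Lambda$. By Lemma~\ref{lem:size}, its rounded signature belongs to $\cS[T]$. By Lemma~\ref{lem:round}, the true cost of the returned labeling is at most the smallest partial cost in $\cS[T]$, which is at most $(1+\eps)\cost(\ell^*)$.

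It remains to bound the running time. A rounded value is an integer of size at most $2nW$ with at most $p$ significant digits, so there are $O(D\eps^{-1}\log(nW))$ possible values. A stored signature consists of one of at most $(L+1)^3$ frames and of at most $5k+3$ entries. Each entry is a rounded value together with one of at most $2L+(L+1)^2$ indices. Since $L=O(k\log n)$,
\[
|\cS[X]|\le\bigl(k\eps^{-1}\log(nW)\bigr)^{O(k)} .
\]
There are fewer than $2n$ clusters. For each of them the algorithm examines all pairs of stored signatures of its children, and handles a pair in time polynomial in $L$ and $\log(nW/\eps)$. The construction of $\cH$ fits within the same bound. This proves Proposition~\ref{pro:dp}.

\section{Proof of Theorem~\ref{thm:hard}: A Linear-Size Reduction from 3-SAT}\label{sec:hard}

The reduction makes the search for the root behave like a single machine that must meet deadlines. Let the formula have clauses $C_1,\ldots,C_M$ and variables $z_1,\ldots,z_N$, where $z_i$ occurs in $o_i\ge1$ clauses. Then $\sum_i o_i=3M$ and $N\le3M$. Put
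\[
A_i=\sum_{h\le i}(o_h+2),\qquad A=A_N=3M+2N,\qquad H=A+3M+N,\qquad \tau=3H .
\]
Note that $\tau\le45M$. A node of weight $\tau+1$ is called \emph{blocked}.

The tree has a blocked root $r$, and a \emph{gadget} $B(i,\beta)$ for each variable $z_i$ and each value $\beta\in\{0,1\}$. The gadget has a \emph{gate} of weight $o_i+1$, which is adjacent to $r$ and to a blocked \emph{hub}. The hub is adjacent to $o_i+2$ \emph{jobs} of weight $1$. Each job has a \emph{deadline}:
\begin{itemize}[itemsep=0pt]
\item the \emph{opening job} has deadline $A_i$;
\item for each clause $C_j$ in which $z_i$ occurs there is a \emph{clause job}, with deadline $A+3j$ if setting $z_i=\beta$ satisfies $C_j$, and $A+3j-1$ otherwise;
\item the \emph{closing job} has deadline $A+3M+i$.
\end{itemize}
The deadlines in one gadget are distinct integers in $[A_i,H]$. A job with deadline $t$ has two more neighbors, its \emph{tails}, each of weight $\tau-t$. Each tail has a blocked leaf attached to it.

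So far there are $1+24N+30M\le103M$ nodes. We attach further blocked leaves to one tail until there are $n$ nodes.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $\OPT\le\tau$.
\end{lemma}
\begin{proof}
Let $(\beta_i)$ be a satisfying assignment, and call the gadgets $B(i,\beta_i)$ \emph{chosen}. As long as the replies point towards $r$, make the following queries.
\begin{enumerate}[itemsep=0pt]
\item For $i=1,\ldots,N$, query the gate of $B(i,1-\beta_i)$ and then the opening job of $B(i,\beta_i)$. These queries end at times $A_i-1$ and $A_i$.
\item For $j=1,\ldots,M$, query the three jobs of $C_j$ in the chosen gadgets, ending with one whose deadline is $A+3j$.
\item For $i=1,\ldots,N$, query the closing job of $B(i,\beta_i)$.
\item Query the gates of the chosen gadgets.
\end{enumerate}
Every queried job is completed by its deadline, and the whole sequence ends by time $2H$. If all replies point towards $r$, then $r$ is the target.

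If the reply at a job points to a tail, query that tail. This identifies the target by time $\tau$. If the reply at a gate in step~4 points to the hub, then the hub is the target.

If the reply at a gate in step~1 points to the hub, query the jobs of that gadget in order of deadlines. The $h$-th of them ends at time $A_i+h-1$, which is at most its deadline. If one of these replies points to a tail, finish as above. Otherwise the target is the hub or one of the queried jobs, and it has been identified.
\end{proof}

\begin{lemma}\label{lem:no}
If $\OPT\le\tau$, then the formula is satisfiable.
\end{lemma}
\begin{proof}
Fix a strategy of cost at most $\tau$. It never queries a blocked node. Hence the search for a tail queries that tail, and the search for $r$ queries every gate. Call the sequence of queries made in the search for $r$ the \emph{main line}.

The main line contains no tail. Otherwise, let $y$ be its first tail and let $y'$ be the other tail of the same job. After the query to $y$, the node $y'$ is still a candidate. So the search for $y'$ queries both $y$ and $y'$, at a cost of at least $2(\tau-H)>\tau$.

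Consider a job with deadline $t$, and the first query on the main line to this job or to its gate. The search for a tail of the job follows the main line up to and including this query, and later pays $\tau-t$ for the tail. Therefore
\begin{equation}\label{eq:deadline}
\text{by time $t$, the main line has completed the job or its gate.}
\end{equation}

Let $f_B(t)$ be the total weight of the main-line queries in gadget $B$ that are completed by time $t$. Clearly $\sum_B f_B(t)\le t$. Call $B=B(i,\beta)$ \emph{cut} if its gate is completed by time $A_i$, and \emph{uncut} otherwise. For $t\ge A_i$ we claim that
\begin{equation}\label{eq:f}
f_B(t)\ge\begin{cases}
o_i+1, & \text{if $B$ is cut},\\
\text{the number of jobs of $B$ with deadline at most $t$}, & \text{if $B$ is uncut}.
\end{cases}
\end{equation}
The first case is clear. In the second, the opening job is completed by time $A_i$, by \eqref{eq:deadline}. If the gate is also completed by time $t$, then $f_B(t)\ge o_i+2$, which is the number of all jobs of $B$. If it is not, then the bound follows from \eqref{eq:deadline}.

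We show by induction on $i$ that exactly one gadget of $z_i$ is uncut. Assume this for the earlier variables. By \eqref{eq:f}, their gadgets contribute at least $\sum_{h<i}(o_h+2)$ at time $A_i$. If both gadgets of $z_i$ were cut, they would add $2o_i+2>o_i+2$, and the total would exceed $A_i$. So at least one is uncut.

At time $A+3M+i$, every gadget of every variable $z_h$ contributes at least $o_h+1$, and these amounts add up to $6M+2N=A+3M$. Each uncut gadget with $h\le i$ contributes at least one more unit. So there are at most $i$ such gadgets. Since $i-1$ of them belong to earlier variables, at most one belongs to $z_i$.

Set $z_i=\beta$ if $B(i,\beta)$ is uncut. Suppose that a clause $C_j$ is not satisfied, and let $t=A+3j-1$. In the uncut gadgets, all opening jobs and all $3j$ jobs of the clauses $C_1,\ldots,C_j$ have deadline at most $t$. By \eqref{eq:f},
\[
\sum_B f_B(t)\ge\sum_{i=1}^N(o_i+1)+N+3j=A+3j>t ,
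\]
a contradiction.
\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} prove the first claim of Theorem~\ref{thm:hard}. The weights are integers and $\tau\le45M$. So a $(1+\frac1{90M})$-approximate strategy has cost at most $\tau$ if and only if the formula is satisfiable. Taking $n=103M$ gives (i).

For (ii), fix $\gamma'>0$ and take $n=\lceil2^{\gamma'M}\rceil$. For large $M$ we have $n\ge103M$, and a ratio of $1+o(1/\log n)$ is smaller than $1+\frac1{90M}$. The total running time is $n^{O(1)}=2^{O(\gamma'M)}$, where the constant in the exponent does not depend on $\gamma'$. Choosing $\gamma'$ small enough completes the proof.

\end{document}
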